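\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\ga{\gamma}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\CC{\mathcal C}
\def\n{\mathbf n}
\def\rd{\,\mathrm d}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Unboundedly many peaks]{Unboundedly many peaks in the $N$-Laplacian Lane--Emden problem: weak limits, peak heights and the energy defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
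Let $\Om\subset\R^N$ be a smooth bounded domain. We describe arbitrary sequences of positive Dirichlet solutions of $-\Delta_Nu=u^p$ as $p\to\infty$, with no assumption on their energy. Every weak limit $u_0$ is a H\"older continuous, stationary $N$-superharmonic function with values in $[0,1]$. A peak located at $x$ has the limiting height $\ga\ge1$ determined by
$$\ga\Big(1-\frac N{N-1}\ln\ga\Big)=u_0(x),$$
and the energy lost in the limit is exactly the measure $(\ga-u_0)(-\Delta_Nu_0)$. In particular, the maximum tends to $e^{(N-1)/N}$ if and only if the unnormalized energy tends to zero. On solid tori we show that every number in $[1,e^{(N-1)/N}]$ is the limit of the maxima of some sequence of solutions, and we compute the weak limits and energies of these sequences.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}\

Let $N\ge2$, let $\Om\subset\R^N$ be a smooth bounded domain, and write $\Delta_Nu=\dv(|\nabla u|^{N-2}\nabla u)$. The Lane--Emden problem
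\begin{equation}\label{LE}
-\Delta_Nu=u^p,\quad u>0\quad\text{in }\Om,\qquad u\in W^{1,N}_0(\Om),
\end{equation}
is subcritical for every $p>N-1$, and compactness is lost only in the limit $p\to\infty$.

For $N=2$, least energy solutions were analysed by Ren--Wei \cite{RW1} and Adimurthi--Grossi \cite{AG}. Solutions with several peaks were studied by De Marchis--Ianni--Pacella \cite{DIP}. The sharp constants are due to De Marchis--Grossi--Ianni--Pacella and to Thizy.

\begin{theoremA}[\cite{DGIP,Th}]
Let $N=2$ and $p_n\to\infty$, and let $u_n$ solve \eqref{LE} with $p=p_n$. Assume that
\begin{equation}\label{bdd}
\sup_n\ p_n^{N-1}\int_\Om|\nabla u_n|^N\rd x<\infty .
\end{equation}
Then a subsequence concentrates at finitely many points, say $k$, and tends to zero elsewhere. The height of each peak tends to $\sqrt e$, and $p_n\int_\Om|\nabla u_n|^2\rd x\to8\pi ek$.
\end{theoremA}

Recently, Wang--Wei--Wu--Zhao \cite{WWWZ} constructed finite bubble trees for sign-changing planar solutions under a bound of the same type. For $N\ge3$, least energy solutions were treated by Ren--Wei \cite{RW2} and, for anisotropic operators, by Habibi--Takahashi \cite{HT}. These solutions also satisfy \eqref{bdd}.

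Condition \eqref{bdd} is a real restriction. In the plane, Kamburov--Sirakov \cite{KS} proved a uniform $L^\infty$ bound on every smooth domain, and they proved \eqref{bdd} on star-shaped domains. Battaglia \cite{Ba} proved \eqref{bdd} on simply connected domains. In an annulus, however, the radial solutions converge to a nonzero function and their maxima tend to $1$; see Grossi \cite{Gr}.

This leaves the following questions. What are the possible limits when \eqref{bdd} fails? Can the maximum tend to a number other than the two extreme values? How fast may the number of peaks grow before the constants of Theorem A change? We answer these questions in every dimension. Our main concern is $N\ge3$, where we know of no earlier description of solutions violating \eqref{bdd}, and where neither Green's formula nor complex analysis is available.

\subsection{The bubble and the height function}\

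Throughout the paper,
$$N'=\frac N{N-1},\qquad \beta=NN',\qquad \omega=|\mathbb S^{N-1}|,\qquad \ga_*=e^{1/N'}.$$
The standard bubble is
\begin{equation}\label{U}
U(y)=-N\ln\Big(1+\frac{|y|^{N'}}{\beta N^{1/(N-1)}}\Big),\qquad -\Delta_NU=e^U,\qquad \int_{\R^N}e^U\rd y=\omega\beta^{N-1}.
\end{equation}
The function $\ga\mapsto\ga(1-N'\ln\ga)$ is strictly decreasing on $[1,\infty)$ and maps $[1,\ga_*]$ onto $[0,1]$. We call its inverse
\begin{equation}\label{H}
H:[0,1]\to[1,\ga_*],\qquad H(h)\big(1-N'\ln H(h)\big)=h,
\end{equation}
the \emph{height function}. Thus $H(0)=\ga_*$ and $H(1)=1$. Finally, a function $w\in W^{1,N}(\Om)$ is called \emph{stationary} if its stress tensor
$$\T(w)=|\nabla w|^{N-2}\nabla w\otimes\nabla w-\frac1N|\nabla w|^N\,\mathrm{Id}$$
is divergence free in the sense of distributions.

\subsection{Main results}\

Our first result applies to all sequences of solutions.

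\begin{theorem}\label{thm1}
Let $p_n\to\infty$, let $u_n$ be any solution of \eqref{LE} with $p=p_n$, and let $\bar x_n$ be a maximum point of $u_n$. Then $(u_n)$ is bounded in $W^{1,N}_0(\Om)\cap L^\infty(\Om)$. Pass to a subsequence such that $u_n\rightharpoonup u_0$ in $W^{1,N}_0(\Om)$ and $\bar x_n\to\bar x$. Then the following hold.
\begin{itemize}
\item[(1)] $0\le u_0\le1$, and $u_0\in C^{0,\sigma}(\overline\Om)$ for some $\sigma=\sigma(\Om)>0$. The function $u_0$ is stationary, $m:=-\Delta_Nu_0$ is a nonnegative measure with compact support in $\Om$, and $u_n^{p_n}\rd x\rightharpoonup m$.
\item[(2)] $\bar x\in\Om$ and $\|u_n\|_\infty\to H(u_0(\bar x))$. Moreover,
\begin{equation}\label{law}
\int_\Om|u_n-H(u_0)|\,u_n^{p_n}\rd x=o\Big(\int_\Om u_n^{p_n}\rd x\Big).
\end{equation}
\item[(3)] As measures on $\overline\Om$,
\begin{equation}\label{defect}
|\nabla u_n|^N\rd x\ \rightharpoonup\ |\nabla u_0|^N\rd x+\big(H(u_0)-u_0\big)\,m .
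\end{equation}
\end{itemize}
\end{theorem}

If the weak limit stays below $1$, the energy is asymptotically a sum over separated peaks, however many there are.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, suppose that $\max u_0<1$. For large $n$, the set $\{u_n>1\}$ has a finite number $k_n\ge1$ of components. Let $\xi_{n,j}$ be a maximum point of $u_n$ in the $j$-th component, and let $\ga_{n,j}=u_n(\xi_{n,j})$. Then
$$\max_{1\le j\le k_n}\big|\ga_{n,j}-H(u_0(\xi_{n,j}))\big|\to0,\qquad
p_n^{N-1}\int_\Om|\nabla u_n|^N\rd x=(1+o(1))\,\omega\beta^{N-1}\sum_{j=1}^{k_n}\ga_{n,j}^N .$$
\end{theorem}

\begin{corollary}\label{cor}
For any sequence of solutions with $p_n\to\infty$, the following hold.
\begin{itemize}
\item[(1)] $\|u_n\|_\infty\to\ga_*$ if and only if $\int_\Om|\nabla u_n|^N\rd x\to0$. In this case
$$\frac{p_n^{N-1}}{k_n}\int_\Om|\nabla u_n|^N\rd x\to\omega(\beta e)^{N-1}.$$
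\item[(2)] If $\|u_n\|_\infty\to1$, then a subsequence converges strongly in $W^{1,N}_0(\Om)$. Its limit $u_0$ has maximum $1$ and is $N$-harmonic outside $\{u_0=1\}$.
\end{itemize}
\end{corollary}

For $N=2$ we have $\ga_*=\sqrt e$ and $\omega\beta e=8\pi e$. So the constants of Theorem A persist as long as the quantity in \eqref{bdd} is $o(p_n^{N-1})$, and this rate is optimal.

Our last result shows that the whole range of $H$ occurs. Suppose that $\Om$ is invariant under the rotations of the $(x_1,x_2)$-plane and that $\overline\Om\cap\{x_1=x_2=0\}=\emptyset$. Solid tori and planar annuli are examples. Let $O_x$ be the circle obtained by rotating $x\in\Om$, and set
$$\cp(O_x)=\inf\Big\{\int_\Om|\nabla\phi|^N\rd x:\ \phi\in W^{1,N}_0(\Om)\cap C(\overline\Om),\ \phi\ge1\text{ on }O_x\Big\},\qquad \CC=\inf_{x\in\Om}\cp(O_x).$$
By averaging, it is enough to use invariant $\phi$. These depend on $N-1$ variables, so Morrey's inequality gives $\CC>0$.

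For an integer $\ell\ge1$, minimize $\|\nabla\phi\|_N^N/\|\phi\|_{p+1}^N$ among nonzero $\phi\in W^{1,N}_0(\Om)$ that are invariant under the rotation by $2\pi/\ell$. A nonnegative minimizer exists. Averaging test functions over the group shows that a multiple of it solves \eqref{LE}. We call this solution an \emph{$\ell$-symmetric ground state}.

\begin{theorem}\label{thm3}
Let $\Om$ be as above and $\theta\ge0$. Let $p_n,\ell_n\to\infty$ satisfy
$$\omega\beta^{N-1}\ell_n\,p_n^{1-N}\to\theta^{N-1}\CC,$$
let $u_n$ be an $\ell_n$-symmetric ground state with $p=p_n$, and put $t_*=\min\{\theta,1\}$. Then
$$\|u_n\|_\infty\to\ga_*^{1-t_*},\qquad \int_\Om|\nabla u_n|^N\rd x\to\CC\,\big(t_*e^{1-t_*}\big)^{N-1}.$$
If $\theta>0$, every weak limit of $(u_n)$ is $t_*\ga_*^{1-t_*}$ times the capacitary potential of a circle $O_x$ with $\cp(O_x)=\CC$. Consequently, the set of all limits of $\|u_n\|_\infty$ along sequences of solutions in $\Om$ with $p_n\to\infty$ is exactly $[1,\ga_*]$.
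\end{theorem}

\begin{remark}
For $N\ge3$ the weak limit need not be Lipschitz. Indeed, for $\theta>0$ the measure $m$ in Theorem \ref{thm3} is a positive multiple of arclength on a circle. If $u_0\in C^{0,\sigma}$, Caccioppoli's inequality gives $m(B_r)\le Cr^{\sigma(N-1)}$, so $\sigma\le1/(N-1)$. Our exponent $\sigma$ comes from a compactness argument, and we do not determine its optimal value.
\end{remark}

Here is the strategy. The usual selection of bubbles stops because of \eqref{bdd}. In our situation there may be of order $p^{N-1}$ bubbles, so we first need a local substitute for \eqref{bdd}. We obtain it from the Pohozaev identity. If a ball carries mass $M$ for the measure $p^{N-1}u^p\rd x$ and little mass lies around it, the boundary term is of order $M^{N'}$, while the interior term is at most linear in $M$. This bounds $M$ by the mass of one bubble of maximal height (Lemma \ref{cluster}). It follows that large mass must decay like a power of the radius (Proposition \ref{morrey}). At a scale polynomial in $1/p$ one then sees at most one bubble, and the average of $u_n$ is still close to $u_0$. Matching the bubble with this average gives \eqref{H}.

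The difficult point is the boundary term, because the region around the ball may contain unboundedly many other bubbles. We handle it with the Riesz potential estimate of Kuusi--Mingione \cite{KM}, which gives $|\nabla u|^N$ extra integrability on most spheres.

Pohozaev identities in which finitely many bubbles are weighted according to their heights are used to exclude planar clusters by Chen--Li \cite{CL}, for the Moser--Trudinger equation, and in \cite{WWWZ}. Hu--Wu--Zou \cite{HWZ} combine Pohozaev identities with normalized measures for the planar Moser--Trudinger equation without an energy bound. Passing to the limit in a stress tensor in the presence of unboundedly many concentration points goes back to Sandier--Serfaty \cite{SS}, for Ginzburg--Landau vortices. For bubble estimates for the $N$-Liouville equation, see Esposito--Lucia \cite{EL}.

\medskip
\noindent{\bf Notations.}
\begin{itemize}
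\item Solutions are extended by zero outside $\Om$, and $p$ is always larger than a constant depending on $\Om$. Unless we argue along a sequence or say otherwise, $c,C>0$ depend only on $\Om$.
\item $d$ is the signed distance to $\partial\Om$, positive in $\Om$. The outer normal of a ball is $\n$. We write $\A(\xi)=|\xi|^{N-2}\xi$, and $I\eta(x)=\int|x-y|^{1-N}\rd\eta(y)$ for a measure $\eta\ge0$.
\item To a solution $u$ we associate
$$q=p-N+1,\quad v=pu,\quad \nu=p^{N-1}u^p\rd x,\quad E=\nu(\Om),\quad \mu(x)=\big(p^{N-1}u(x)^q\big)^{-1/N}.$$
Thus $-\Delta_Nv=\nu$ in $\Om$, and $\nu$ has density $u^{N-1}\mu^{-N}$. Along a sequence we add the index $n$.
\end{itemize}

\section{Preliminaries}
\subsection{Known results}\

We use the inequality
\begin{equation}\label{mono}
(\A(\xi)-\A(\zeta))\cdot(\xi-\zeta)\ge\tfrac12\big(|\xi|^{N-2}+|\zeta|^{N-2}\big)|\xi-\zeta|^2,
\end{equation}
the comparison principle, the strong minimum principle, and the following facts.

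\begin{itemize}
\item[(F1)] (\cite{Se,To,Li,Va}) Solutions of \eqref{LE} belong to $C^1(\overline\Om)$, are smooth near interior noncritical points, and have nonzero gradient on $\partial\Om$. Bounds for $|w|$ and $|\Delta_Nw|$ give local H\"older bounds for $\nabla w$, also up to a smooth boundary on which $w=0$. If $w\le K$ and $|\Delta_Nw|\le K$ in $B_2$, and $w(0)=0$, then $w\ge-C(N,K)$ in $B_1$.

\item[(F2)] (\cite{BG}; see also \cite{KM}) Let $D$ be bounded and open, $w,h\in W^{1,N}(D)$, $w-h\in W^{1,N}_0(D)$, $\Delta_Nh=0$ and $-\Delta_Nw=f\in L^\infty(D)$. Then
$$\|\nabla(w-h)\|_{L^1(D)}\le C(D)\|f\|_{L^1(D)}^{1/(N-1)}.$$
This is the usual estimate obtained from \eqref{mono} by testing with truncations of $w-h$.

\item[(F3)] (\cite[Theorem 1.1]{KM}) If $w\in C^1$ and $-\Delta_Nw=\eta\ge0$ in $B_r(x)$, then
$$|\nabla w(x)|^{N-1}\le C(N)\,I\eta(x)+C(N)\Big(\fint_{B_r(x)}|\nabla w|\Big)^{N-1}.$$

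\item[(F4)] (\cite{Es}) If $-\Delta_Nw=e^w$ in $\R^N$, $\int e^w<\infty$ and $w\le w(0)=0$, then $w=U$.

\item[(F5)] (\cite{DMS}) A $C^1$ solution of $-\Delta_Nw=F'(w)$, with $F\in C^1$, satisfies $\dv(\T(w)+F(w)\mathrm{Id})=0$. Hence, on a ball $B$ of radius $r$ compactly contained in its domain,
$$P(w,B):=r\int_{\partial B}\T(w)\n\cdot\n=N\int_BF(w)-r\int_{\partial B}F(w).$$
The quantity $P$ is invariant under dilations of the variable.

\item[(F6)] (\cite{BM}) If $u_n\rightharpoonup u_0$ in $W^{1,N}_0(\Om)$ and $\Delta_Nu_n$ is bounded in $L^1(\Om)$, then $\nabla u_n\to\nabla u_0$ in measure.
\end{itemize}

Fix $\tau>N'$ so close to $N'$ that $(N-1)(1-1/\tau)<1$. Note that $(N-1)\tau>N$.

\begin{lemma}\label{spheres}
For $0<R_1<R_2$ and every measure $\eta\ge0$ on $\R^N$,
$$\int_{R_1}^{R_2}\|I\eta\|_{L^\tau(\partial B_R)}\rd R\le C(N,R_1,R_2)\int(1+|y|)^{1-N}\rd\eta(y).$$
\end{lemma}
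\begin{proof}
By Minkowski's inequality it suffices to take $\eta=\delta_y$. The case $|y|\ge2R_2$ is clear. For $|y|<2R_2$ we have $\|I\delta_y\|_{L^\tau(\partial B_R)}\le C\big|R-|y|\big|^{-(N-1)(1-1/\tau)}$, which is integrable in $R$.
\end{proof}

\subsection{Rough bounds}\

The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{boundary}
There are $\delta,c\in(0,1)$ with the following property. For every solution $u$ and every $x$ with $0<d(x)\le4\delta$, there is a ball of radius $c$ in $\{d>4\delta\}$ on which $u\ge u(x)$.
\end{lemma}

For $\xi\in\Om$, the rescaled function
\begin{equation}\label{w}
w(y)=p\Big(\frac{u(\xi+\mu(\xi)y)}{u(\xi)}-1\Big)
\end{equation}
satisfies, in the rescaled domain,
\begin{equation}\label{weq}
-\Delta_Nw=\Big(1+\frac wp\Big)^p,\qquad \nu\big(B_{R\mu(\xi)}(\xi)\big)=u(\xi)^{N-1}\int_{B_R}\Big(1+\frac wp\Big)^p\rd y .
\end{equation}

\begin{lemma}\label{eps}
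There are $c,\varepsilon_0>0$ such that $\mu(x)\le\min\{1,d(x)/6\}$ implies
$$\nu\big(B_{6\mu(x)}(x)\big)\ge c\,u(x)^{N-1}\ge\varepsilon_0 .$$
\end{lemma}
\begin{proof}
We use a doubling argument as in \cite{PQS}. Start with $\xi=x$. Whenever $B_{2\mu(\xi)}(\xi)$ contains a point at which $\mu<\mu(\xi)/2$, replace $\xi$ by that point. The process stops because $u$ is bounded. The final point satisfies $|\xi-x|\le4\mu(x)$, $u(\xi)\ge u(x)$, and $\mu\ge\mu(\xi)/2$ on $B_{2\mu(\xi)}(\xi)$.

The function \eqref{w} therefore satisfies $(1+w/p)^q\le2^N$ on $B_2$, so $w\le C$ and $|\Delta_Nw|\le C$ there. By (F1), $w\ge-C$ on $B_1$, and \eqref{weq} gives the first inequality. For the second, $\mu(x)\le1$ gives $u(x)\ge p^{-(N-1)/q}\ge1/2$.
\end{proof}

The sup bound in the next lemma is the analogue of the planar estimate of \cite{KS}. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta_N$ in $\Om$.

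\begin{lemma}\label{rough}
Every solution satisfies
\begin{gather}
\lambda_1^{1/q}\le\|u\|_\infty\le C,\qquad \varepsilon_0\le E\le Cp^{N-1},\label{r1}\\
p^{N-1}u^p\le CE\ \text{ in }\{d\le4\delta\},\qquad |\nabla v|^{N-1}\le CE\ \text{ in }\{0<d\le3\delta\},\label{r2}\\
|\nabla v|^{N-1}\le C\,I\nu\quad\text{in }\Om .\label{r3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\ga=\|u\|_\infty$. From $\int|\nabla u|^N\le\ga^q\int u^N$ we get $\ga^q\ge\lambda_1$. By Lemma \ref{boundary}, $\ga=u(x)$ for some $x$ with $d(x)>4\delta$. Since $\mu(x)^{-N}\ge\lambda_1p^{N-1}$, Lemma \ref{eps} applies at $x$, and in particular $E\ge\varepsilon_0$.

Let $\phi\ge0$ be Lipschitz with compact support in $\Om$. Testing \eqref{LE} with $(\ga-u)\phi^N$ gives $\|\phi\nabla u\|_N\le N\ga\|\nabla\phi\|_N$. Testing with $\phi^N$ then gives
\begin{equation}\label{cacc}
\int\phi^N\rd\nu\le N^N(p\ga)^{N-1}\int|\nabla\phi|^N\rd x .
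\end{equation}
Take for $\phi$ the logarithmic cutoff between $B_{6\mu(x)}(x)$ and $B_\delta(x)$. By Lemma \ref{eps}, $\ln(\delta/6\mu(x))\le Cp$. As $q\ln\ga\le N\ln(1/\mu(x))$, we get $\ga\le C$.

A fixed cutoff in \eqref{cacc} now gives $\nu(\{d>4\delta\})\le Cp^{N-1}$. By Lemma \ref{boundary}, the density of $\nu$ in $\{d\le4\delta\}$ is at most $C\nu(\{d>4\delta\})$. This proves \eqref{r1} and the first part of \eqref{r2}.

By (F2) with $h=0$, we have $\|v\|_{W^{1,1}(\Om)}\le CE^{1/(N-1)}$. Lemma \ref{boundary} gives $v\le CE^{1/(N-1)}$ in $\{d\le4\delta\}$. Applying (F1) to $E^{-1/(N-1)}v$ completes \eqref{r2}. Finally, $E\le C\,I\nu$ in $\Om$. So \eqref{r3} follows from \eqref{r2} where $d\le3\delta$, and from (F3) with $r=\delta$ elsewhere.
\end{proof}

\section{Decay of the mass}
\subsection{The mass of an isolated cluster}\

No upper bound on $M_n$ is assumed in the following lemma.

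\begin{lemma}\label{cluster}
Let $u_n$ be solutions with $p_n\to\infty$. Let $x_n\in\Om$ and $r_n>0$ satisfy $r_n/d(x_n)\to0$, and put $M_n=\nu_n(B_{r_n}(x_n))$ and $\Gamma_n=\sup_{B_{r_n}(x_n)}u_n$. If
\begin{equation}\label{isol}
\int_{\{|x-x_n|\ge r_n\}}\Big(\frac{r_n}{|x-x_n|}\Big)^{N-1}\rd\nu_n(x)=o(M_n),
\end{equation}
then $M_n\le\omega(\beta\Gamma_n)^{N-1}+o(1)$.
\end{lemma}
\begin{proof}
It suffices to prove this along a further subsequence of any subsequence. Set
$$G_n(y)=(\omega/M_n)^{1/(N-1)}v_n(x_n+r_ny)-c_n,$$
where $c_n$ is chosen so that $G_n$ has mean zero on $B_3\setminus B_2$. Let $\eta_n$ be the image of $(\omega/M_n)\nu_n$ under $x\mapsto(x-x_n)/r_n$. The rescaled domains exhaust $\R^N$. In them $-\Delta_NG_n=\eta_n$ and, by \eqref{r3},
\begin{equation}\label{Gn}
|\nabla G_n|^{N-1}\le C\,I\eta_n .
\end{equation}
Moreover $\eta_n(B_1)=\omega$ and $\int_{\{|y|\ge1\}}|y|^{1-N}\rd\eta_n\to0$.

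\smallskip
\noindent{\it Step 1: The limit outside $\overline B_1$.}
By Lemma \ref{spheres}, the potential of the part of $\eta_n$ outside $B_1$ tends to zero in $L^1_\loc(\{|y|>1\})$. The potential of the remaining part is at most $\omega(|y|-1)^{1-N}$. In particular, $\nabla G_n$ is bounded in $L^1_\loc(\{|y|>1\})$.

Let $B$ be a ball with closure in $\{|y|>1\}$, and let $h_n$ be the $N$-harmonic function in $B$ with the boundary values of $G_n$. Since $\eta_n(B)\to0$, (F2) gives $\|\nabla G_n-\nabla h_n\|_{L^1(B)}\to0$. By (F3) and (F1), $(\nabla h_n)$ is precompact in $C_\loc(B)$. Hence, along a subsequence, $G_n\to G$ in $W^{1,1}_\loc(\{|y|>1\})$, where
$$\Delta_NG=0,\qquad |\nabla G(y)|\le\frac C{|y|-1}.$$

\smallskip
\noindent{\it Step 2: Good spheres.}
By \eqref{Gn}, Lemma \ref{spheres} and Chebyshev's inequality, we can choose $R_n\in(2,3)$ such that
$$\|\nabla G_n\|_{L^{(N-1)\tau}(\partial B_{R_n})}\le C,\qquad \|\nabla G_n-\nabla G\|_{L^1(\partial B_{R_n})}\to0 .$$
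Since $(N-1)\tau>N$, interpolation gives
\begin{equation}\label{good}
\|\nabla G_n-\nabla G\|_{L^N(\partial B_{R_n})}\to0 .
\end{equation}
We have $-\int_{\partial B_{R_n}}\A(\nabla G_n)\cdot\n=\eta_n(B_{R_n})\to\omega$. So the flux of $-\A(\nabla G)$ through every sphere $\partial B_R$, $R>1$, equals $\omega$.

Apply Lemma \ref{neck} to $G$ in the variable $t=\ln(|y|/2)$, with $f=0$, $a=1$ and arbitrarily large $T$. By \eqref{neck2}, the bounded function $|y|\,|\nabla(G+\ln|y|)|$ tends to zero in mean square on a sequence of spheres. By (F5), $P(G,B_R)$ does not depend on $R$, so it equals $P(-\ln|y|,B_R)=\omega/N'$. Now \eqref{good} gives $P(G_n,B_{R_n})\to\omega/N'$.

\smallskip
\noindent{\it Step 3: The Pohozaev identity.}
Apply (F5) to $v_n$ on $B_{R_nr_n}(x_n)$. Here $F(v_n)\rd x=\frac{p_n}{p_n+1}u_n\nu_n\ge0$. Dropping the boundary integral of $F$, and using \eqref{isol} and $u_n\le C$, we obtain
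$$\Big(\frac{M_n}\omega\Big)^{N'}\Big(\frac\omega{N'}+o(1)\Big)\le N\int_{B_{3r_n}(x_n)}u_n\rd\nu_n\le NM_n\big(\Gamma_n+o(1)\big).$$
Therefore $(M_n/\omega)^{1/(N-1)}\le\beta\Gamma_n+o(1)$.
\end{proof}

\subsection{A Morrey estimate}\

\begin{proposition}\label{morrey}
There is $\alpha=\alpha(\Om)\in(0,\frac12]$ such that every solution with $p$ large satisfies
\begin{equation}\label{mor}
\nu(B_r(x))\le C(1+Er^\alpha)\qquad\text{for all }x\in\R^N,\ r>0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma$ be the upper bound for $\|u\|_\infty$ in \eqref{r1}, and let $\Lambda=\omega(\beta\Gamma)^{N-1}+1$. We claim that, for some $\alpha\in(0,\frac12]$, no solution with $p\ge1/\alpha$ admits a ball such that
\begin{equation}\label{bad}
d(x)\ge\delta,\quad r\le\alpha,\quad \nu(B_r(x))\ge\Lambda,\quad \nu(B_{Rr}(x))\le R^\alpha\nu(B_r(x))\ \text{ for all }R\ge1 .
\end{equation}
Otherwise there are such balls with $\alpha_n\to0$. For them the left side of \eqref{isol} is at most
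$$(N-1)M_n\int_1^\infty(R^{\alpha_n}-1)R^{-N}\rd R=o(M_n),$$
and Lemma \ref{cluster} contradicts $M_n\ge\Lambda$. This proves the claim.

Suppose that $d(x)\ge\delta$ and $\nu(B_r(x))\ge\Lambda$. Let $s$ maximize $s^{-\alpha}\nu(B_s(x))$ over $[r,\infty)$. The ball $B_s(x)$ satisfies the last two conditions in \eqref{bad}, so $s>\alpha$. Thus
$$\nu(B_r(x))\le(r/s)^\alpha\nu(B_s(x))\le(r/\alpha)^\alpha E .$$
If $d(x)<\delta$, then \eqref{mor} follows from \eqref{r2} for $r\le\delta$, and is trivial for $r>\delta$.
\end{proof}

Summing \eqref{mor} over dyadic annuli gives
\begin{equation}\label{tail}
\int\Big(\frac r{r+|x-y|}\Big)^{N-1}\rd\nu(y)\le C(1+Er^\alpha).
\end{equation}
From now on we set
$$\sigma=\frac\alpha{N-1},\qquad \rho=p^{-N/\alpha}.$$
Then $\rho\le p^{-2N}$ and, by \eqref{r1}, $E\rho^\alpha\le C/p$.

\begin{corollary}\label{grad}
If $x\in\Om$, $0<r\le\rho$, and $\mu\ge c_1r$ on $B_r(x)$, then $r|\nabla v(x)|\le C(\Om,c_1)$.
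\end{corollary}
\begin{proof}
Use \eqref{r3}. In $B_r(x)$ the density of $\nu$ is at most $C(c_1r)^{-N}$. The rest of $I\nu(x)$ is at most $Cr^{1-N}$ by \eqref{tail}.
\end{proof}

By \eqref{r1}, $\int|\nabla u|^N=p^{1-N}\int u\rd\nu\le C$. So every sequence of solutions with $p_n\to\infty$ is bounded in $W^{1,N}_0(\Om)\cap L^\infty(\Om)$.

\begin{corollary}\label{average}
Let $p_n\to\infty$ and $u_n\rightharpoonup u_0$ in $W^{1,N}_0(\Om)$. Then $u_0\in C^{0,\sigma}(\R^N)$ and $0\le u_0\le1$. If $x_n\to x_*$, then
$$\fint_{B_{\rho_n}(x_n)}u_n\rd x\to u_0(x_*).$$
\end{corollary}
\begin{proof}
Since $\|u_n\|_{p_n}\le C^{1/p_n}$, we have $u_0\le1$. Integrate \eqref{r3} over $B_r(x)$, and use \eqref{tail} and $E\le Cp^{N-1}$. This gives
\begin{equation}\label{camp}
r\fint_{B_r(x)}|\nabla u_n|\le C\big(p_n^{-1}+r^\sigma\big)\qquad\text{for all }x\in\R^N,\ r>0 .
\end{equation}
In the limit, $r\fint_{B_r(x)}|\nabla u_0|\le Cr^\sigma$, so $u_0\in C^{0,\sigma}$ by Morrey's growth lemma. For fixed $r>0$, \eqref{camp} and Poincar\'e's inequality on dyadic balls yield
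$$\Big|\fint_{B_{\rho_n}(x_n)}u_n-\fint_{B_r(x_n)}u_n\Big|\le Cr^\sigma+\frac C{p_n}\Big(1+\ln\frac r{\rho_n}\Big)=Cr^\sigma+o(1).$$
Let $n\to\infty$ and then $r\to0$.
\end{proof}

\section{Blow-up analysis at a peak}\label{sec4}

In this section $p_n\to\infty$ and $u_n\rightharpoonup u_0$ in $W^{1,N}_0(\Om)$.

\subsection{One bubble and its neck}\

\begin{proposition}\label{peak}
Suppose that $x_n\to x_*$ and $\mu_n(x_n)=o(\rho_n)$. Along a subsequence there are points $\xi_n$ with $|\xi_n-x_n|=o(\rho_n)$ that maximize $u_n$ on $B_{8\rho_n}(\xi_n)$ and have the following properties. Let $\ga_n=u_n(\xi_n)$ and $\epsilon_n=\mu_n(\xi_n)$, and let $w_n$ be given by \eqref{w} with $\xi=\xi_n$.
\begin{itemize}
\item[(1)] $\ga_n\to\ga=H(u_0(x_*))$, and $w_n\to U$ in $C^1_\loc(\R^N)$.
\item[(2)] $\nu_n(B_{4\rho_n}(\xi_n))\to\omega(\beta\ga)^{N-1}$, and
$$\lim_{R\to\infty}\limsup_{n\to\infty}\nu_n\big(B_{12\rho_n}(\xi_n)\setminus B_{R\epsilon_n}(\xi_n)\big)=0 .$$
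\item[(3)] There are $a_n\to\beta$ such that $w_n(y)=-a_n\ln|y|+O(1)$ for $1\le|y|\le4\rho_n/\epsilon_n$. Moreover $\ln(\rho_n/\epsilon_n)/p_n\to(\ln\ga)/N$.
\item[(4)] If $\ga>1$, then for large $n$ the set $\{u_n>1\}\cap B_{4\rho_n}(\xi_n)$ is connected and lies in $B_{\rho_n/p_n}(\xi_n)$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{r1} and \eqref{r2}, $\mu_n\ge cp_n^{-1/N'}$ in $\{d\le4\delta\}$. Hence $d(x_n)>4\delta$ for large $n$.

\smallskip
\noindent{\it Step 1: One bubble carries all the mass.}
Let $\hat\nu_n$ be the image of $\nu_n$ under $x\mapsto(x-x_n)/\rho_n$. By \eqref{mor}, $\hat\nu_n(B_R)\le C(1+R^\alpha/p_n)$ for all $R$. So a subsequence converges vaguely to a finite measure $\hat\nu$, and $\hat\nu(\{0\})\ge\varepsilon_0$ by Lemma \ref{eps}. For each fixed $R$, the same growth bound gives
$$\limsup_{n\to\infty}\int_{\{|y|\ge R\}}(R/|y|)^{N-1}\rd\hat\nu_n\le\hat\nu(\{|y|\ge R\}).$$
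By a diagonal argument there are $R_n\to\infty$ with $R_n\rho_n\to0$ such that
\begin{equation}\label{diag}
\hat\nu_n(B_{R_n})\to\hat\nu(\R^N),\qquad \int_{\{|y|\ge R_n\}}(R_n/|y|)^{N-1}\rd\hat\nu_n\to0 .
\end{equation}
In particular, $\hat\nu_n(B_{2R_n}\setminus B_R)<\varepsilon_0$ for some fixed $R$ and all large $n$.

Let $\xi_n$ maximize $u_n$ on $\overline B_{R_n\rho_n}(x_n)$. Then $\epsilon_n\le\mu_n(x_n)=o(\rho_n)$, so Lemma \ref{eps} forces $|\xi_n-x_n|=O(\rho_n)$. We may assume that $\ga_n\to\ga$. Since $\epsilon_n\le1$, we have $\ga\ge1$.

On balls exhausting $\R^N$ we have $w_n\le w_n(0)=0$. By (F1) and \eqref{weq}, a subsequence converges in $C^1_\loc$ to a solution $w$ of $-\Delta_Nw=e^w$ with $\ga^{N-1}\int e^w\le\hat\nu(\R^N)$. By (F4), $w=U$. On the other hand, \eqref{diag} and Lemma \ref{cluster}, with $r_n=R_n\rho_n$, give
$$\hat\nu(\R^N)\le\omega(\beta\ga)^{N-1}=\ga^{N-1}\int_{\R^N}e^U\rd y .$$
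Thus equality holds, and (2) follows. It also follows that $\hat\nu$ is a single atom, located at $\lim(\xi_n-x_n)/\rho_n$. Since $\hat\nu(\{0\})>0$, we get $|\xi_n-x_n|=o(\rho_n)$.

\smallskip
\noindent{\it Step 2: The neck.}
By (2), we can fix $R$ such that $\nu_n(B_{12\rho_n}(\xi_n)\setminus B_{R\epsilon_n}(\xi_n))<\varepsilon_0$ for large $n$. Lemma \ref{eps} then gives $\mu_n(x)\ge|x-\xi_n|/12$ for $2R\epsilon_n\le|x-\xi_n|\le8\rho_n$. Closer to $\xi_n$ we have $\mu_n\ge\epsilon_n$. So $\mu_n(x)\ge c|x-\xi_n|$ in $B_{8\rho_n}(\xi_n)$. Corollary \ref{grad}, with $r=|x-\xi_n|/4$, yields
\begin{equation}\label{gw}
|y|\,|\nabla w_n(y)|\le C\qquad\text{for }|y|\le e^{T_n}:=4\rho_n/\epsilon_n .
\end{equation}

Comparison on annuli with the functions $A+B\ln|y|$ shows that $\underline w_n(t)=\min_{|y|=e^t}w_n$ is concave in $t$. Fix $\beta_1\in(N,\beta)$. Since $w_n\to U$, there is $t_0$ such that $\underline w_n(t_0+1)-\underline w_n(t_0)\le-\beta_1$ for large $n$. By concavity and \eqref{gw}, $w_n\le C-\beta_1\ln|y|$ for $1\le|y|\le e^{T_n}$. Hence
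$$|y|^N\Big(1+\frac{w_n}{p_n}\Big)^{p_n}\le|y|^Ne^{w_n}\le C|y|^{N-\beta_1}$$
in this region. Lemma \ref{neck} therefore applies to $w_n$ in the variable $t=\ln|y|\in[0,T_n]$. Its flux parameter $a_n$ satisfies
$$\omega(a_n\ga_n)^{N-1}=\nu_n(B_{4\rho_n}(\xi_n)),$$
so $a_n\to\beta$. This proves the first part of (3). The second part follows from the definitions of $\rho_n$ and $\epsilon_n$.

\smallskip
\noindent{\it Step 3: The height.}
By (3),
$$\fint_{B_{\rho_n}(\xi_n)}u_n\rd x=\ga_n\Big(1-\frac{a_n\ln(\rho_n/\epsilon_n)+O(1)}{p_n}\Big)\to\ga(1-N'\ln\ga).$$
By Corollary \ref{average}, this limit equals $u_0(x_*)$. Since $\ga\ge1$, we obtain $\ga=H(u_0(x_*))$, which completes (1).

\smallskip
\noindent{\it Step 4: The set $\{u_n>1\}$.}
Let $\ga>1$, so that $u_0(x_*)<1$. By (3), $u_n\to u_0(x_*)$ uniformly for $\rho_n/p_n\le|x-\xi_n|\le4\rho_n$. This gives the inclusion in (4).

By \eqref{gw} and (F1), the gradient of $w_n$ on the cylinder is uniformly H\"older continuous for $t\in[1,T_n-1]$. So \eqref{neck2} gives a fixed $L$ such that $|\partial_tw_n+a_n|\le1$ for $t\in[L,T_n-L]$. Thus $u_n$ decreases along rays from $\xi_n$ in the region $e^L\epsilon_n\le|x-\xi_n|\le\rho_n/p_n$. Also $u_n>1$ in $B_{e^L\epsilon_n}(\xi_n)$ for large $n$. The set in (4) is therefore star-shaped.
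\end{proof}

\subsection{Two types of points}\label{types}\

Let $x_n\to x_*$ be any convergent sequence in $\R^N$. Along a subsequence, one of the following holds.

\medskip
\noindent{\bf Regular type:} $\mu_n\ge c\rho_n$ on $B_{2\rho_n}(x_n)$. By Corollary \ref{grad}, the oscillation of $u_n$ on $B_{\rho_n}(x_n)$ is $O(1/p_n)$. By Corollary \ref{average},
\begin{equation}\label{reg}
u_n\to u_0(x_*)\quad\text{uniformly on }B_{\rho_n}(x_n).
\end{equation}
If $u_0(x_*)<1$, it follows that $\nu_n(B_{\rho_n}(x_n))=o(\rho_n^N)$.

\medskip
\noindent{\bf Peak type:} $\inf_{B_{2\rho_n}(x_n)}\mu_n=o(\rho_n)$. Proposition \ref{peak} applies at points of $B_{2\rho_n}(x_n)$. For large $n$, the resulting points $\xi_n$ satisfy
\begin{equation}\label{pk}
B_{\rho_n}(x_n)\subset B_{4\rho_n}(\xi_n),\qquad \nu_n(B_{3\rho_n}(x_n))\ge\varepsilon_0 .
\end{equation}
By parts (1) and (2) of that proposition,
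\begin{equation}\label{pk2}
\int_{B_{4\rho_n}(\xi_n)}\big|u_n-H(u_0(x_*))\big|\rd\nu_n\to0 .
\end{equation}

\section{Complete proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
The bounds for $u_n$ and $u_0$ and the H\"older continuity of $u_0$ were proved in Section 3.

\smallskip
\noindent{\it Step 1: The limit equation.}
By (F6), $\A(\nabla u_n)\rightharpoonup\A(\nabla u_0)$ in $L^{N'}(\Om)$. By \eqref{r1} and \eqref{r2}, $u_n\le Cd$ near $\partial\Om$, so $u_n\le1/2$ in a fixed neighborhood of $\partial\Om$. Hence the bounded measures $u_n^{p_n}\rd x$ converge on $\overline\Om$ to $m=-\Delta_Nu_0$, and $m$ has compact support. Since $\liminf\|u_n\|_\infty\ge1$ by \eqref{r1}, we also get $\bar x\in\Om$.

To prove stationarity we may assume that $\nabla u_n\to\nabla u_0$ almost everywhere. Fix $x\in\Om$. By \eqref{r3}, $|\nabla u_n|^{N-1}\le C\,I(u_n^{p_n}\rd x)$. By Lemma \ref{spheres} and Fatou's lemma, for almost every $r<d(x)$ there is a subsequence along which
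$$\|\nabla u_n\|_{L^{(N-1)\tau}(\partial B_r(x))}^{N-1}+\int_{\partial B_r(x)}u_n^{p_n+1}$$
is bounded and $\nabla u_n\to\nabla u_0$ almost everywhere on $\partial B_r(x)$. By Vitali's theorem and (F5),
$$\int_{\partial B_r(x)}\T(u_0)\n=\lim\int_{\partial B_r(x)}\T(u_n)\n=-\lim\frac1{p_n+1}\int_{\partial B_r(x)}u_n^{p_n+1}\n=0 .$$
Thus every radial mollification of $\T(u_0)$ is divergence free, and so is $\T(u_0)$. This proves (1).

\smallskip
\noindent{\it Step 2: The heights.}
Apply Section \ref{types} to $\bar x_n$. For the peak type, $\|u_n\|_\infty=u_n(\xi_n)\to H(u_0(\bar x))$. For the regular type, $\|u_n\|_\infty\to u_0(\bar x)\le1$. Then \eqref{r1} gives $u_0(\bar x)=1$, so the limit is again $H(u_0(\bar x))$.

We next claim that, uniformly in $x\in\R^N$,
\begin{equation}\label{unif}
\int_{B_{\rho_n}(x)}|u_n-H(u_0)|\rd\nu_n=o\big(\nu_n(B_{3\rho_n}(x))+\rho_n^N\big).
\end{equation}
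The left side vanishes unless $d(x)>-\rho_n$. So it suffices to check \eqref{unif} along sequences $x_n\to x_*$ of each type. Recall that $H(u_0)$ is continuous.
\begin{itemize}
\item For the peak type, use \eqref{pk} and \eqref{pk2}.
\item For the regular type with $u_0(x_*)=1$, the integrand tends to zero uniformly, by \eqref{reg} and $H(1)=1$.
\item For the regular type with $u_0(x_*)<1$, the left side is $o(\rho_n^N)$.
\end{itemize}
Integrate \eqref{unif} over $\{d>-\rho_n\}$ and divide by $|B_{\rho_n}|$. By Fubini's theorem and \eqref{r1},
$$\int_\Om|u_n-H(u_0)|\rd\nu_n=o(E_n+1)=o(E_n).$$
This is \eqref{law}.

\smallskip
\noindent{\it Step 3: The defect measure.}
Let $\phi\in C^1(\overline\Om)$. Test \eqref{LE} with $\phi u_n$ and use \eqref{law}:
\begin{align*}
\int_\Om\phi|\nabla u_n|^N\rd x&=\int_\Om\phi u_n^{p_n+1}\rd x-\int_\Om u_n\A(\nabla u_n)\cdot\nabla\phi\rd x\\
&\to\int_\Om\phi H(u_0)\rd m-\int_\Om u_0\A(\nabla u_0)\cdot\nabla\phi\rd x .
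\end{align*}
Testing $-\Delta_Nu_0=m$ with the continuous function $\phi u_0\in W^{1,N}_0(\Om)$ gives
$$\int_\Om\phi|\nabla u_0|^N\rd x=\int_\Om\phi u_0\rd m-\int_\Om u_0\A(\nabla u_0)\cdot\nabla\phi\rd x .$$
Subtracting proves \eqref{defect}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Since $H(u_0(\bar x))>1$, the set $\{u_n>1\}$ is nonempty for large $n$. By \eqref{reg}, no sequence of points $x_n\in\{u_n>1\}$ has a subsequence of regular type. For the peak type, Proposition \ref{peak}(4) shows that exactly one component of $\{u_n>1\}$ meets $B_{4\rho_n}(\xi_n)$. This component has diameter $o(\rho_n)$, and the maximum of $u_n$ on it tends to $H(u_0(x_*))$.

As $x_n$ was arbitrary, distinct components are at distance at least $\rho_n$ for large $n$. So $k_n$ is finite, and the assertion on $\ga_{n,j}$ holds.

Consider the signed measure
$$\Theta_n=u_n\nu_n-\omega\beta^{N-1}\sum_{j=1}^{k_n}\ga_{n,j}^N\,\delta_{\xi_{n,j}},$$
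and fix $\zeta\in C_c(B_1)$ with $\int\zeta=1$. We claim that, uniformly in $x$,
\begin{equation}\label{Theta}
\int\zeta\Big(\frac{y-x}{\rho_n}\Big)\rd\Theta_n(y)=o\big(\nu_n(B_{3\rho_n}(x))+\rho_n^N\big).
\end{equation}
Along a sequence $x_n$ of regular type, $B_{\rho_n}(x_n)$ contains no $\xi_{n,j}$ and has $\nu_n$-measure $o(\rho_n^N)$. Along a sequence of peak type, Proposition \ref{peak} and \eqref{pk2} show that each of the two parts of $\Theta_n$ contributes
$$\omega\beta^{N-1}\ga^N\zeta\big((\xi_n-x_n)/\rho_n\big)+o(1).$$
Together with \eqref{pk}, this proves \eqref{Theta}.

Integrating over $\{d>-\rho_n\}$ gives $\Theta_n(\Om)=o(E_n)$. Finally,
$$p_n^{N-1}\int_\Om|\nabla u_n|^N\rd x=\int_\Om u_n\rd\nu_n\ge(1-o(1))E_n$$
by \eqref{law} and $H\ge1$. The energy formula follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
We may argue along subsequences as in Theorem \ref{thm1}. The maximum tends to $\ga_*$ exactly when $u_0(\bar x)=0$. By the strong minimum principle, this means $u_0\equiv0$. In that case $m=0$, and \eqref{defect} gives $\int|\nabla u_n|^N\to0$. Conversely, $\int|\nabla u_n|^N\to0$ implies $u_0\equiv0$. The formula in (1) follows from Theorem \ref{thm2}, since $\ga_*^N=e^{N-1}$.

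If $\|u_n\|_\infty\to1$, then $u_0(\bar x)=1$, and \eqref{law} gives $\int H(u_0)\rd m\le m(\Om)$. Hence $H(u_0)=u_0=1$ on the support of $m$. The defect in \eqref{defect} vanishes, so the convergence is strong.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Define
$$\Phi(t)=e^{(N-1)(1-t)}\big(t^N+\theta^{N-1}(1-t)\big),\qquad 0\le t\le1 .$$
Then
$$\Phi'(t)=e^{(N-1)(1-t)}\big(t^{N-1}-\theta^{N-1}\big)\big(N-(N-1)t\big).$$
So $t_*$ is the unique minimum point of $\Phi$, and $\Phi(t_*)=(t_*e^{1-t_*})^{N-1}$.

\smallskip
\noindent{\it Step 1: Upper bound.}
Let $S_n$ be the minimal value of the quotient defining $u_n$. Then $\int|\nabla u_n|^N=S_n^{(p_n+1)/q_n}$.

Fix $t\in[0,1)$ and $\varepsilon>0$, and let $\ga=\ga_*^{1-t}$. By truncation, we can choose a circle $O_x$ and a rotation invariant $\phi\in W^{1,N}_0(\Om)$ such that $\phi=1$ near $O_x$ and $\int|\nabla\phi|^N\le\CC+\varepsilon$. Place $\ell_n$ equally spaced points on $O_x$, and set $s_n=p_n^{-N}$ and $r_n=\ga^{-p_n/N}$. For large $n$, the balls of radius $s_n$ around these points are disjoint and lie in $\{\phi=1\}$.

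Let $\psi_n$ equal $1$ on the concentric balls of radius $r_n$, vanish outside the balls of radius $s_n$, and be logarithmic in between. The function $\phi_n=t\ga\phi+(1-t)\ga\psi_n$ is $\ell_n$-symmetric, and
$$\|\phi_n\|_{p_n+1}\ge\ga|B_{r_n}|^{1/(p_n+1)}\to1 .$$
Since $\ln(s_n/r_n)/p_n\to(1-t)/\beta$,
$$\int|\nabla\phi_n|^N=(t\ga)^N\int|\nabla\phi|^N+\frac{\ell_n\omega(1-t)^N\ga^N}{\ln^{N-1}(s_n/r_n)}\le\ga^N\big(t^N(\CC+\varepsilon)+\CC\theta^{N-1}(1-t)\big)+o(1).$$
Letting $\varepsilon\to0$ and $t\to t_*$, we obtain
\begin{equation}\label{up}
\limsup_{n\to\infty}\int_\Om|\nabla u_n|^N\rd x\le\CC\,\Phi(t_*).
\end{equation}

\smallskip
\noindent{\it Step 2: Lower bound.}
Take a subsequence as in Theorem \ref{thm1}. Since $\ell_n\to\infty$, the limit $u_0$ is rotation invariant. Write $\ga=\lim\|u_n\|_\infty=\ga_*^{1-t}$ with $t\in[0,1]$. By Theorem \ref{thm1}(2), $u_0=t\ga$ on $O_{\bar x}$, so
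\begin{equation}\label{low1}
\int_\Om|\nabla u_0|^N\rd x\ge(t\ga)^N\cp(O_{\bar x})\ge(t\ga)^N\CC .
\end{equation}
We claim that
\begin{equation}\label{low2}
\liminf_{n\to\infty}\int_\Om|\nabla u_n|^N\rd x\ge\int_\Om|\nabla u_0|^N\rd x+\CC\theta^{N-1}\ga^N(1-t).
\end{equation}
For $t=1$ this is weak lower semicontinuity. For $t<1$, the scale $\mu_n(\bar x_n)$ is exponentially small in $p_n$, so Proposition \ref{peak} applies at $\bar x_n$. By its part (3), $u_n$ drops by $\ga(1-t)+o(1)$ along every ray of the annulus $\{\epsilon_n<|x-\xi_n|<\rho_n\}$, and $\ln(\rho_n/\epsilon_n)/p_n\to(1-t)/\beta$. By H\"older's inequality on rays, the energy in this annulus is at least
$$(1+o(1))\,\omega\beta^{N-1}p_n^{1-N}\ga^N(1-t).$$
Since $\ell_n\rho_n\to0$, the $\ell_n$ rotated copies of the annulus are disjoint, and their union $D_n$ has measure tending to zero. Hence $\mathbf 1_{\Om\setminus D_n}\nabla u_n\rightharpoonup\nabla u_0$ in $L^N$. Lower semicontinuity on $\Om\setminus D_n$ now gives \eqref{low2}.

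By \eqref{up}, \eqref{low1} and \eqref{low2}, $\Phi(t)\le\Phi(t_*)$. Thus $t=t_*$ and equality holds throughout. If $t_*>0$, equality in \eqref{low1} says that $u_0/(t_*\ga)$ is the capacitary potential of $O_{\bar x}$ and that $\cp(O_{\bar x})=\CC$. The limits of the maximum and of the energy do not depend on the subsequence. The last assertion follows by varying $\theta\in[0,1]$ and using Theorem \ref{thm1}(2).
\end{proof}

\appendix
\section{Monotonicity near the boundary}\label{appA}

For the Laplacian, Lemma \ref{boundary} is the Kelvin transform argument of de Figueiredo--Lions--Nussbaum \cite{FLN}. We combine that idea with a comparison principle on sets of small measure, as in \cite{BN,DS}. The reflected function is a strict supersolution, so no strong comparison principle is needed at critical points.

\begin{proof}[\bf Proof of Lemma \ref{boundary}]
Choose $r_0\in(0,1)$ so small that $d$ is smooth, and $\nabla d$ varies by at most $1/20$, on every ball of radius $9r_0$ that meets $\partial\Om$. Let $d(z)\le-r_0$. For $0<\lambda\le3r_0$ put
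$$\Sigma_\lambda=\Om\cap B_\lambda(z),\qquad u_\lambda(x)=u\Big(z+\lambda^2\frac{x-z}{|x-z|^2}\Big).$$
Let $x\in\Sigma_\lambda$ and $e=(x-z)/|x-z|$. Then $e\cdot\nabla d\ge1/3$ somewhere between $z$ and $x$, and hence $e\cdot\nabla d>0$ in $B_{9r_0}(z)$. So the inversion maps $\Sigma_\lambda$ into $\Om$. By conformal invariance,
\begin{equation}\label{kelvin}
-\Delta_Nu_\lambda=\Big(\frac\lambda{|x-z|}\Big)^{2N}u_\lambda^p>u_\lambda^p\quad\text{in }\Sigma_\lambda .
\end{equation}

\smallskip
\noindent{\it Step 1: Comparison on small sets.}
In this step constants may depend on $u$ and $p$, but not on $\lambda$. Let $\phi=(u-u_\lambda)_+$ in $\Sigma_\lambda$, extended by zero, and let $W_\lambda=\{\phi>0,\ \nabla u\ne0\}$. We show that $\phi\not\equiv0$ implies $|W_\lambda|\ge c$.

The function $\phi$ is Lipschitz and vanishes on $\partial\Sigma_\lambda$. By \eqref{mono} and \eqref{kelvin},
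\begin{equation}\label{A1}
\int|\nabla u|^{N-2}|\nabla\phi|^2\le2\int(u^p-u_\lambda^p)\phi\le C\|\phi\|_2^2 .
\end{equation}
Set $J=\int|\nabla u|^N\phi^2$. Testing \eqref{LE} with $\phi^2$ and using \eqref{A1} gives $\int u^p\phi^2\le CJ^{1/2}\|\phi\|_2$. By (F1), $u^p+|\nabla u|^N\ge c$ on $\overline\Om$. Hence $c\|\phi\|_2^2\le CJ^{1/2}\|\phi\|_2+J$, and so $J\ge c\|\phi\|_2^2$.

Choose $\varepsilon>0$ with $\varepsilon^N\le c/2$. Let $\chi$ be a Lipschitz cutoff on $\overline\Om$ that equals $1$ on $\{|\nabla u|\ge\varepsilon\}$ and vanishes on $\{|\nabla u|\le\varepsilon/2\}$. The lower bound for $J$ gives $\|\chi\phi\|_2\ge c\|\phi\|_2$, while \eqref{A1} gives $\|\nabla(\chi\phi)\|_2\le C\|\phi\|_2$. Since $\chi\phi$ vanishes outside $W_\lambda$, the Faber--Krahn inequality yields $|W_\lambda|\ge c$.

\smallskip
\noindent{\it Step 2: Moving the sphere.}
The inequality $u\le u_\lambda$ in $\Sigma_\lambda$ is vacuous for $\lambda\le r_0$, and it is a closed condition on $\lambda$. Suppose that it holds for some $\lambda_0<3r_0$.

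If $u=u_{\lambda_0}$ at a point of $\Sigma_{\lambda_0}$ where $\nabla u\ne0$, then the gradients agree there and both functions are smooth nearby. Comparing Hessians gives $-\Delta_Nu\ge-\Delta_Nu_{\lambda_0}$ at that point, contrary to \eqref{kelvin}. Hence $u<u_{\lambda_0}$ in $\Sigma_{\lambda_0}\cap\{\nabla u\ne0\}$. By dominated convergence, $|W_\lambda|\to0$ as $\lambda\to\lambda_0$. By Step 1, the inequality persists for $\lambda$ near $\lambda_0$.

It therefore holds for all $\lambda\le3r_0$. Taking $\lambda^2=|x-z||x'-z|$ for two points $x,x'$ on the same ray, we conclude that $u$ is nondecreasing along rays from $z$ inside $B_{3r_0}(z)$.

\smallskip
\noindent{\it Step 3: Conclusion.}
Let $\delta=r_0/16$ and $0<d(x)\le4\delta$. If $e$ is a unit vector with $|e-\nabla d(x)|\le1/10$, then $z=x-2r_0e$ satisfies $d(z)\le-r_0$. Hence $u(x+se)\ge u(x)$ for $0\le s<r_0$. These points cover the ball of radius $r_0/50$ centered at $x+\frac{r_0}2\nabla d(x)$, which lies in $\{d>4\delta\}$.
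\end{proof}

\section{Long cylinders}

In the variables $y=e^t\vartheta$, $\vartheta\in\mathbb S^{N-1}$, the equation $-\Delta_Nw=g$ becomes $-\Delta_Nw=e^{Nt}g$ for the product metric on $\R\times\mathbb S^{N-1}$. In this appendix all derivatives refer to that metric, and a bar denotes the mean over $\mathbb S^{N-1}$.

\begin{lemma}\label{neck}
Let $w\in C^1([0,T]\times\mathbb S^{N-1})$ solve $-\Delta_Nw=f$. Assume that, for some $K,\kappa>0$,
$$|\nabla w|\le K,\qquad 0\le f\le Ke^{-\kappa t},\qquad a^{N-1}:=-\overline{|\nabla w|^{N-2}\partial_tw}\,(T)\ge1/K,\quad a>0 .$$
Then $z=w+at$ satisfies $\osc z\le C$ and
\begin{equation}\label{neck2}
\int_{[L,T-L]\times\mathbb S^{N-1}}|\nabla z|^2\le Ce^{-cL}\qquad\text{for }0\le L\le T/2,
\end{equation}
where $c,C>0$ depend only on $N$, $K$ and $\kappa$.
\end{lemma}
\begin{proof}
Note that $a\le K$. Let $Y=\A(\nabla w)-\A(-a\partial_t)$, $Y_1=Y\cdot\partial_t$ and $D(t)=\overline{|\nabla z|^2}$. Then $\dv Y=-f$ and $\overline Y_1(T)=0$, so $|\overline Y_1(t)|\le Ce^{-\kappa t}$. We also have $|Y|\le C|\nabla z|$ and, by \eqref{mono}, $Y\cdot\nabla z\ge c|\nabla z|^2$.

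Test the equation with $z-\bar z(t)$ on $[t_1,t_2]\times\mathbb S^{N-1}$:
$$\int_{t_1}^{t_2}\overline{Y\cdot\nabla z}\rd t=\int_{t_1}^{t_2}\Big(\overline Y_1\,\bar z'+\overline{f(z-\bar z)}\Big)\rd t+\Big[\,\overline{(z-\bar z)Y_1}\,\Big]_{t_1}^{t_2}.$$
Since $\nabla z$ is bounded, the integral on the right is $O(e^{-\kappa t_1})$. Poincar\'e's inequality on the sphere controls the last term, and we get
$$\int_{t_1}^{t_2}D\rd t\le C\big(D(t_1)+D(t_2)+e^{-\kappa t_1}\big).$$
Thus $Q(L)=\int_L^{T-L}D\rd t$ satisfies $Q(0)\le C$ and $Q\le-CQ'+Ce^{-\kappa L}$. Integrating this inequality proves \eqref{neck2}.

The map $\A$ is smooth near $-a\partial_t$ and bounded on bounded sets. Hence
$$Y_1=(N-1)a^{N-2}\partial_tz+O(|\nabla z|^2).$$
Taking means gives $|\bar z'|\le C(D+e^{-\kappa t})$, so $\osc\bar z\le C$. Since $|z-\bar z|\le C$, the lemma follows.
\end{proof}

\end{document}
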